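\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Lie}{\mathcal L}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\pg}{\succcurlyeq}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[The wave equation on singular space-times]{The wave equation on singular space-times: a sharp criterion for stable well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the wave equation in the special Colombeau algebra. In the first part we prove global existence and uniqueness under a causality condition and a sign condition on one time-like vector field, with no restriction on the growth of the generalized metric. The sign condition can be met whenever there is a causal Killing field. It can also be met whenever the Lie derivative of the metric along a time-like field has a majorant whose integrals over causal curves grow at most logarithmically. In the second part we prove the converse in space-time dimension at least three: the logarithmic condition and the local causality condition are together necessary and sufficient for local well-posedness of all nearby metrics with the same majorant.
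\end{abstract}
\maketitle

\section{Introduction}

Clarke \cite{Cl} proposed to regard a singularity of space-time as harmless if test fields still have a well-posed evolution across it. For a non-smooth metric the wave equation involves products of distributions. Vickers and Wilson \cite{VW} therefore treated conical space-times in a Colombeau algebra, where the metric is a net $(g_\eps)_\eps$ of smooth metrics and solutions must grow at most polynomially in $1/\eps$.

Mayerhofer \cite[Chapter 3]{May} proved local existence and uniqueness for static generalized metrics under four hypotheses: $g_\eps$ and $g_\eps^{-1}$ are bounded, the $k$th derivatives are $O(\eps^{-k})$, the unit Killing field has bounded first derivatives, and the causal futures of the initial surface satisfy a uniformity condition. He conjectured that the fourth hypothesis is redundant, and that logarithmic growth may be allowed in the first.

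Grant, Mayerhofer and Steinbauer \cite{GMS} replaced staticity by a bound on the covariant derivative of the normal field of a foliation, and indicated logarithmic relaxations. Their result was extended to tensorial equations in \cite{Ha} and made global in \cite{HKS}. The approach of \cite{HHSS} through first-order systems requires first derivatives of the principal coefficients to be of logarithmic size in $L^\infty$ or in $L^1_tL^\infty_x$. Deguchi and Oberguggenberger \cite{DO} dispensed with such bounds for some equations of special form, among them $\partial_t^2u=\dv(c(x)\nabla u)$ in $L^2$-based algebras, and equations whose speed depends on time only and has bounded variation. We know of no necessary condition in this literature.

We prove two theorems. The \emph{first} (Theorem \ref{main1}) gives a unique global solution under two assumptions: causal curves running towards the initial surface stay in compact sets, and there are time-like fields $X$, pointing away from that surface, with
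\[
\Lie_Xg-(\dv X)\,g\ge0 .
\]
No growth condition is imposed. Such fields exist if $g$ has a time-like or null Killing field. They also exist if, for some time-like field $\xi$, the suitably normalized size of $\Lie_\xi g$ has a majorant $m$ with
\begin{equation}\label{intro}
\sup_{\gamma\text{ causal}}\int_\gamma m=O(\log(1/\eps)).
\end{equation}
In particular, three of the four hypotheses of \cite{May} can be deleted, and the remaining one is needed only to bound the speed of light.

The \emph{second} (Theorem \ref{main2}) shows that \eqref{intro} is the exact condition on a majorant. For every background $g$, every $\xi$ and every $m$, the local causality condition and \eqref{intro} hold \emph{if and only if} the problem is locally well posed for all metrics polynomially close to $g$ whose $\xi$-derivative is dominated by $m$.

Several ideas come from elsewhere. Differentiating in time and recovering the other derivatives by ellipticity is classical, and is used in \cite{DO}. The favourable sign of our commutator is the mechanism of the red-shift argument of Dafermos and Rodnianski \cite{DR}. One-sided bounds on deformation tensors appear in \cite{BGL}. Smoothing functions that are monotone for widened cones is in the spirit of \cite{FS}. The converse uses the spiralling curves of convex integration \cite{Gr}, geometric optics as in Lax \cite{Lax}, and the link between beam energy and blue-shift \cite{Sb}. In the classical theory a logarithmic threshold goes back to \cite{CDS}.

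\section{Preliminaries}

\subsection{Generalized objects}
Let $M$ be a smooth paracompact manifold of dimension $n+1\ge2$. A smooth background Riemannian metric defines $|\cdot|$, distances and Sobolev norms. A net of smooth tensor fields is \emph{moderate} if on each compact set each of its derivatives is $O(\eps^{-L})$ for some $L$. It is \emph{negligible} if all these derivatives are $O(\eps^L)$ for every $L$. Generalized tensor fields are moderate nets modulo negligible ones, and $\G(M)$ denotes the scalar ones; see \cite{GKOS}. As in \cite{May}, no continuity in $\eps$ is required.

We fix representatives and suppress $\eps$. Estimates are meant on a fixed compact set and for small $\eps$. We write $A\pl B$ if $A\le\eps^{-L}B$ for some $L$ that is independent of $\eps$ and of the function or curve being estimated. The symbol $O_*(B)$ stands for a term of modulus $\pl B$. A function is \emph{strictly positive} if it is $\pg1$.

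A generalized Lorentz metric $g$ is moderate, has a moderate inverse, and has signature $(-,+,\dots,+)$. A generalized vector field $\xi$ is \emph{time-like} if $-g(\xi,\xi)$ is strictly positive. In that case we put
\[
V=\sqrt{-g(\xi,\xi)},\qquad e=g+2V^{-2}\xi^\flat\otimes\xi^\flat .
\]
Then $e$ is a Riemannian metric with $|\cdot|\pl|\cdot|_e\pl|\cdot|$. Curves are piecewise $C^1$, and their causal character refers to $g_\eps$.

\subsection{Energy tensors and dominant energy condition}
Let $\xi$ be time-like and future-directed. For a vector $Y$ define $Q_Y$ and $J_Y$ by
\[
Q_Y(A,B)=g(Y,A)g(Y,B)-\tfrac12g(Y,Y)g(A,B),\qquad g(J_Y,\cdot)=-Q_Y(\xi,\cdot).
\]
The dominant energy condition and the identity $Q_Y(\xi,\xi)=\frac12V^2|Y|_e^2$ give
\begin{equation}\label{dec}
J_Y\text{ is future causal for }Y\neq0,\qquad |J_Y|_e\ge\tfrac12V|Y|_e^2 .
\end{equation}
Put $S_\xi=\Lie_\xi g-(\dv\xi)g$. The product rule gives, for functions $z$ and $\varphi$,
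\begin{align}
\dv J_{\nabla z}&=-(\Box z)\,\xi z-\tfrac12S_\xi(\nabla z,\nabla z),\label{div}\\
S_{e^{-\varphi}\xi}(Y,Y)&=e^{-\varphi}\big(S_\xi(Y,Y)+2\,d\varphi(J_Y)\big).\label{resc}
\end{align}

\subsection{The wave equation on a smooth space-time}\label{smooth}
Let $\Sigma$ be an acausal space-like hypersurface in a smooth space-time. Let $D(\Sigma)$ be the set of points through which every inextendible causal curve meets $\Sigma$. This set is open and globally hyperbolic \cite[Chapter 14]{ON}. On it, the Cauchy problem with smooth data and right-hand side has a unique smooth solution. This is \cite[Theorem 3.2.11]{BGP}, whose restriction on supports is removed by a partition of unity and finite propagation speed.

\section{Description of the method}
The argument has six parts.
\begin{enumerate}
\item Part A shows that our assumptions survive a widening of the light cones by a high power of $\eps$. This provides moderate monotone weights.
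\item Part B constructs vector fields $X$ with $S_X\ge0$.
\item Part C proves energy inequalities of all orders. We commute with $X$ only, so transversal derivatives of $g$ never enter an exponential.
\item Part D deduces existence and uniqueness.
\item Part E perturbs the metric in a thin tube, so that a beam follows a prescribed causal curve and is blue-shifted at a prescribed rate.
\item Part F uses these beams to prove necessity.
\end{enumerate}

\section{The assumptions}

\subsection{The setting. Formulation of the initial value problem}
Throughout, $g$ is a generalized Lorentz metric and $t\in\G(M)$ has time-like gradient. The future is the direction in which $t$ increases. We assume that $\Sigma=\{t_\eps=0\}$ is a smooth hypersurface, and that $\Sigma$ and its two sides do not depend on $\eps$. Given a time-like field $\xi$, we consider
\begin{equation}\label{ivp}
\Box u=f,\qquad u|_\Sigma=u_0,\qquad \xi u|_\Sigma=u_1,
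\end{equation}
with $f\in\G(M)$ and $u_0,u_1\in\G(\Sigma)$. A different $\xi$ only changes the meaning of $u_1$. Since $\nabla t$ is time-like,
\begin{equation}\label{len}
|Y|\pl|dt(Y)|\qquad\text{for causal }Y.
\end{equation}
In particular, causal curves in a compact set have length $\pl1$.

\subsection{The setting. Assumptions on the metric}
\begin{definition}
For compact sets $K\subset K'$ we write $K\lhd K'$ if, for small $\eps$, every causal curve that starts in $K$ and along which $|t|$ decreases stays in $K'$. A \emph{majorant} for $(g,\xi)$ is a strictly positive generalized function $m$ with $|\Lie_\xi g|_e\le Vm$. For a curve $\gamma$ we write $\int_\gamma m=\int m\,|\gamma'|_e$.
\end{definition}

We use the following conditions, in which $p\in\Sigma$.
\begin{itemize}
\item[(A)] For every compact $K$ there is a compact $K'$ with $K\lhd K'$.
\item[(A$_p$)] For every compact neighbourhood $K'$ of $p$ there is a compact neighbourhood $K$ of $p$ with $K\lhd K'$.
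\item[(M)] (On an open set.) There are time-like fields $X_+$ and $X_-$, directed to the future and to the past respectively, such that $S_{X_\pm}\ge0$ on $\{\pm t\ge0\}$ up to a negligible error.
\item[(B)] (On a compact set.) There is $C$ such that $\int_\gamma m\le C\log(1/\eps)$ for all causal curves $\gamma$ in that set.
\end{itemize}
Condition (A) is global hyperbolicity, uniformly in $\eps$, and (A$_p$) is its local form. Condition (M) says that the Lagrangian density $g^{-1}\,d\mathrm{vol}_g$ does not increase along $X_\pm$.

\section{Widening the light cones (Part A)}

Let $W$ be open and relatively compact. Let $\xi$ be time-like and future-directed, and let $m$ be any strictly positive generalized function satisfying (B) on a compact neighbourhood of $\overline W$. Put
\[
g_\delta=g-\delta e,\qquad\delta=\eps^N .
\]
For large $N$, \eqref{len} also holds for $g_\delta$, with an exponent independent of $N$.

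\begin{lemma}\label{shadow}
Let $q$ be a generalized function and $\nu>0$. For large $N$ the following holds. Let $\gamma$ be a past-directed $g_\delta$-causal curve in $W$ along which
\begin{equation}\label{oneside}
\Lie_\xi g\ge qg-Vm\,e .
\end{equation}
Then there is a past-directed $g$-causal curve $\tilde\gamma$ with the same initial point, pointwise within $\eps^\nu$ of $\gamma$, such that $\int_\gamma m\le2\int_{\tilde\gamma}m$.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by $e$-arclength and let $\Phi$ be the flow of $\xi$. Put
\[
\tilde\gamma(s)=\Phi_{-r(s)}(\gamma(s)),\qquad r'=\delta/V+16mr,\quad r(0)=0,
\]
where $V$ and $m$ are evaluated at $\gamma(s)$. Choose $L_1$, independently of $N$, so large that the following holds for $0\le r\le\eps^{L_1}$. The map $\Phi_{-r}$ moves points of $W$ by at most $\eps^\nu$, and changes $m$ and $e$ by factors $1+o(1)$. We have $|rq|\le\frac12$ and $rVm=o(1)$. Finally, by Taylor's formula and \eqref{oneside},
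\[
\Phi_{-r}^*g\le(1-rq)g+2rVm\,e\qquad\text{at the points of }\gamma .
\]
Now $\tilde\gamma'=d\Phi_{-r}(Y)$, where $Y=\gamma'-\beta\xi/V$ and $\beta=\delta+16rVm$. Since $g(\gamma',\gamma')\le\delta$ and $g(\gamma',\xi/V)\ge\frac12$, we have
\[
g(Y,Y)\le\delta-\beta=-16rVm,\qquad1\le|Y|_e\le2 .
\]
Hence $g(\tilde\gamma',\tilde\gamma')\le-8rVm+8rVm=0$.

So, as long as $r\le\eps^{L_1}$, the curve $\tilde\gamma$ is causal and $\int_\gamma m\le2\int_{\tilde\gamma}m\le2C\log(1/\eps)$. On that interval Gronwall's lemma gives $r\pl\delta\eps^{-32C}$. For large $N$ this is less than $\frac12\eps^{L_1}$, so the bound on $r$ persists along all of $\gamma$.
\end{proof}

\begin{lemma}\label{enclose}
Suppose that \eqref{oneside} holds on $W\cap\{t\ge0\}$. For large $N$, and whenever $K\lhd K'\subset W$, all past-directed $g_\delta$-causal curves in $W\cap\{t\ge0\}$ that start in $K$ stay within distance $o(1)$ of $K'$.
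\end{lemma}

\begin{proof}
The curve $\tilde\gamma$ of Lemma \ref{shadow} stays in $K'$ until it meets $\Sigma$. If it does meet $\Sigma$, then $t(\gamma)\pl\eps^\nu$ at that parameter, so the rest of $\gamma$ has length $\pl\eps^\nu$. Take $\nu$ large.
\end{proof}

\begin{lemma}\label{moll}
Let $W_0\Subset W$, and let $\omega=0$ or $\omega=m$. Let $F$ be a net of Borel functions on $W$ with $|F|\pl1$, increasing by at least $\int_\gamma\omega$ along every future-directed $g_\delta$-time-like curve $\gamma$ in $W$. Then for $h=\eps^L$ with $L$ large there is a moderate net $F^h$ on $W_0$ such that
\[
dF^h(Y)\ge\tfrac12\omega|Y|_e\qquad\text{for future causal }Y.
\]
Each value $F^h(x)$ is an average of values of $F$ within distance $O(h)$ of $x$.
\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space and let $P$ be the retraction of a tubular neighbourhood. Put $F^h(x)=\int F(P(x+b))\rho_h(b)\,db$, where $\rho_h\ge0$ is a mollifier supported in $|b|\le h$. This net is moderate.

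Let $x(s)$ be a smooth curve with $x'(0)=Y$. Replacing it by $P(x(s)+b)$ changes the initial point by $O(h)$ and the initial tangent by $O(h|Y|)$. For large $L$ and small $s$, the new curves are therefore all $g_\delta$-time-like, and along them the integrand of $\int\omega$ is at least $\frac12\omega(x(0))|Y|_e$. Integrate in $b$ and let $s\downarrow0$.
\end{proof}

\section{Construction of multipliers (Part B)}

\begin{proposition}\label{mult}
Condition {\rm(M)} holds on an open set $W_0\Subset M$ in each of the following cases.
\begin{itemize}
\item[(a)] Near $\overline{W_0}$ there is a generalized Killing field $Z$ such that $dt(Z)$ is strictly positive and $g(Z,Z)\le0$ up to a negligible error.
\item[(b)] For some time-like $\xi$, a majorant for $(g,\xi)$ satisfies {\rm(B)} on a compact neighbourhood of $\overline{W_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
We construct $X_+$. Reversing time gives $X_-$.

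(b) Take $\xi$ future-directed and $W$ slightly larger than $W_0$. Let $F(x)$ be the supremum of $\int_\gamma m$ over future-directed $g_\delta$-time-like curves in $W$ that end at $x$. This function is lower semicontinuous. By Lemma \ref{shadow} with $q=0$, it is $O(\log(1/\eps))$. Let $\varphi=F^h$ be given by Lemma \ref{moll} with $\omega=m$. By \eqref{dec},
\[
2\,d\varphi(J_Y)\ge\tfrac12Vm|Y|_e^2,\qquad\text{while}\qquad|S_\xi(Y,Y)|\le(n+2)Vm|Y|_e^2 .
\]
By \eqref{resc}, the field $X_+=e^{-2(n+2)\varphi}\xi$ satisfies $S_{X_+}\ge0$. It is moderate and time-like because $\varphi=O(\log(1/\eps))$.

(a) Put $T=-\nabla t/dt(Z)$, so that $g(T,Z)=-1$, and put $\rho=-g(Z,Z)$. Let $\xi=Z+\delta T$ with $\delta=\eps^N$. This field is time-like for large $N$. All exponents below are independent of $N$.

Write $Y=\alpha Z+Y_0$ with $Y_0\perp T$. A direct computation gives $Q_Y(Z,T)=\frac12(\rho\alpha^2+g(Y_0,Y_0))$, and $Q_Y(T,T)\pg|Y|^2$. So the current $J_Y$ of $\xi$ satisfies
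\[
dt(J_Y)=dt(Z)\,Q_Y(\xi,T)\pg(\rho+\delta)\alpha^2+|Y_0|^2 .
\]
Killing's equation and $g(T,Z)=-1$ give, up to negligible terms,
\[
(\Lie_Tg)(Z,Z)=-2g(T,\nabla_ZZ)=-T\rho .
\]
Glaeser's inequality $|dF|^2\le CF\|F\|_{C^2}$, valid on compact sets for functions $F\ge0$ defined on a neighbourhood, applies to $F=\rho+\delta$. It shows that $|S_T(Z,Z)|\pl(\rho+\delta)^{1/2}$. Therefore
\[
\delta|S_T(Y,Y)|\pl\delta\big((\rho+\delta)^{1/2}\alpha^2+|\alpha||Y_0|+|Y_0|^2\big)\pl\delta^{1/2}dt(J_Y).
\]
Fix $L$ with $|\eps^Lt|\le1$. Since $S_Z$ is negligible, \eqref{resc} shows that $X_+=e^{-\eps^Lt}\xi$ has $S_{X_+}\ge0$ once $N$ is large.
\end{proof}

\section{Energy inequalities (Part C)}

Let $K\lhd K'$, and let (M) hold near $\overline W$, where $W\supset K'$ is open and relatively compact. Fix a compact set $K_0\subset\inte K$. Put $X=e^{-\eps^Lt}X_+$, where $|\eps^Lt|\le1$. By \eqref{dec}, \eqref{resc} and \eqref{len},
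\begin{equation}\label{pos}
S_X(Y,Y)\pg|Y|^2\qquad\text{on }\{t\ge0\}.
\end{equation}
In this section $V$, $e$ and $J$ are formed with $X$.

Lemma \ref{enclose} applies with $\xi=X$, $q=\dv X$, and $m$ a high power of $\eps$. Let $O$ be the open set consisting of $\inte K$ and all points reached from it by past-directed $g_\delta$-time-like curves in $W$. Applying Lemma \ref{moll} to $-1_O$ yields a moderate function $\chi$ with $0\le\chi\le1$ and the following properties.
\begin{itemize}
\item $\chi=1$ near $K_0$.
\item $d\chi(Y)\le0$ for future causal $Y$.
\item The support of $\chi$ in $\{t\ge0\}$ lies within distance $o(1)$ of $K'$.
\end{itemize}
The last property follows from Lemma \ref{enclose}, since by \eqref{len} points of $O$ with $0>t\ge-O_*(h)$ are joined to $K$ or to $O\cap\Sigma$ by curves of length $O_*(h)$. Put
\[
\Omega_a=\{\chi>a\}\cap\{t\ge0\},\qquad|u|_{k,a}=\sum_{j=1}^k\|\nabla^ju\|_{L^2(\Omega_a)},\qquad|u|_{0,a}=0 .
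\]
A past-directed causal curve that starts in $\Omega_a$ remains there until it meets $\Sigma$, and by \eqref{len} it can always be continued until it does.

\begin{proposition}\label{energy}
Let $k\ge0$ and $0<a<a'<1$. For all $u$ of class $C^{k+3}$ near $\Omega_0$ that vanish for $t\le0$,
\[
|u|_{k+1,a'}\pl E:=\|\Box u\|_{H^k(\Omega_a)}+|u|_{k,a}.
\]
\end{proposition}

\begin{proof}
Let $\theta=\theta_0(\chi)$, where $\theta_0$ is smooth and nondecreasing, vanishes near $(-\infty,a]$, and equals $1$ on $[a',\infty)$. Then $\theta u$ has compact support, so no boundary terms occur below. We write $R_j$ for any differential operator of order at most $j$ with moderate coefficients that annihilates constants. Put
\[
B_j=\|\theta\,\nabla^{k+1-j}X^ju\|_{L^2},\qquad0\le j\le k+1 .
\]
We have to show that $B_0\pl E$.

\emph{Step 1. The elliptic estimate.} The Laplacian of $e$ is $\Delta=\Box+2V^{-2}X^2+R_1$. Multiply Bochner's formula for $e$ by $\theta^2$ and integrate by parts. Since the curvature of $e$ and $d\theta$ are moderate, we get
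\[
\|\theta\nabla^2z\|_{L^2}\pl\|\theta\Delta z\|_{L^2}+\|\nabla z\|_{L^2(\Omega_a)}
\]
for $z$ vanishing in $t\le0$. For $j\le k-1$ we apply this to $z=PX^ju$, where $P$ is a product of $k-1-j$ fields from a fixed finite spanning family of smooth vector fields. Here
\[
\Delta z=2V^{-2}PX^{j+2}u+PX^j\Box u+R_ku,
\]
and so $B_j\pl B_{j+2}+E$. Also $B_{k+1}\pl B_k$. It follows that
\begin{equation}\label{ell}
B_0\pl B_k+E .
\end{equation}

\emph{Step 2. The energy estimate.} Let $z=X^ku$. Integrate $\dv(\theta^2J_{\nabla z})$, using \eqref{div} and $d\theta(J_{\nabla z})\le0$. This gives
\begin{equation}\label{en}
\tfrac12\int\theta^2S_X(\nabla z,\nabla z)\le-\int\theta^2(\Box z)Xz .
\end{equation}
For $k=0$, \eqref{pos} now gives $B_0\pl E$.

Let $k\ge1$, and put $y=X^{k-1}u$ and $\pi=\Lie_Xg$. From $\Box X=X\Box+\pi^{ab}\nabla_a\nabla_b+R_1$ we obtain
\[
\Box z=k\,\pi^{ab}\nabla_a\nabla_by+X^k\Box u+R_ku .
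\]
We integrate by parts once in $\nabla_a$ and once along $X$. Whenever a derivative falls on a coefficient or on $\theta^2$, the resulting integrand is $O_*(\theta|\nabla y||\nabla z|)$. Thus
\[
\int\theta^2\pi^{ab}\nabla_a\nabla_by\;Xz=\int\theta^2\pi(\nabla z,\nabla z)+O_*(EB_k).
\]
Now $\pi=S_X+(\dv X)g$. The second summand contributes
\[
\int\theta^2(\dv X)\,g(\nabla z,\nabla z)=-\int\theta^2(\dv X)\,z\,\Box z+O_*(EB_k)=O_*\big(E(B_0+B_k+E)\big),
\]
because $\|z\|_{L^2(\Omega_a)}\pl E$ and $\|\theta\Box z\|_{L^2}\pl B_0+E$. Inserting these identities in \eqref{en} and using \eqref{ell}, we find
\[
\big(k+\tfrac12\big)\int\theta^2S_X(\nabla z,\nabla z)\pl E(B_k+E).
\]
By \eqref{pos} this gives $B_k\pl E$, and \eqref{ell} completes the proof.
\end{proof}

\begin{corollary}\label{sup}
Let $j\ge0$. For all $u$ of class $C^{j+n+4}$ near $\Omega_0$ that vanish for $t\le0$,
\[
\sup_{\Omega_{1/2}}|\nabla^ju|\pl\|\Box u\|_{H^{j+n+1}(\Omega_0)} .
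\]
\end{corollary}

\begin{proof}
For $j\ge1$, iterate Proposition \ref{energy} and apply the Sobolev embedding theorem to $\theta\nabla^ju$, with $\theta$ a cut-off as above. For $j=0$, integrate the resulting bound on $\nabla u$ along a past-directed causal curve ending on $\Sigma$. Such a curve has length $\pl1$.
\end{proof}

\section{Existence and uniqueness (Part D)}

\begin{theorem}\label{main1}\leavevmode
\begin{enumerate}
\item Let $K\lhd K'$ and let {\rm(M)} hold near $K'$. For all data given near $K'$, problem \eqref{ivp} has a solution in $\G(\inte K)$. Any solution with zero data that is defined near $K'$ vanishes on $\inte K$.
\item If {\rm(A)} holds and {\rm(M)} holds near every compact set, then for all $f\in\G(M)$ and $u_0,u_1\in\G(\Sigma)$ problem \eqref{ivp} has a unique solution in $\G(M)$.
\end{enumerate}
By Proposition \ref{mult}, condition {\rm(M)} may be replaced by the existence of a causal Killing field as in {\rm(a)}, or of a majorant satisfying {\rm(B)}.
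\end{theorem}

\begin{proof}
(1) \emph{Existence.} Take $W$ and $K_0$ as in Part C, with the data defined near $\overline W$. The surface $\Sigma\cap W$ is acausal in $(W,g_\eps)$, and its domain of dependence contains $\Omega_0$. Let $u_\eps$ be the smooth solution provided by Section \ref{smooth}.

Let $\sigma$ be a smooth normal coordinate for $\Sigma$. On $\Sigma$, the form $dt$ is a moderate multiple of $d\sigma$. Hence $g^{-1}(d\sigma,d\sigma)$ and $\xi\sigma$ have moderate inverses there. The equation therefore expresses each $\partial_\sigma^lu|_\Sigma$ as a finite combination of derivatives of the data with moderate coefficients.

Let $u^\flat$ be the Taylor polynomial in $\sigma$ of order $l$, multiplied by a fixed cut-off. It is moderate. The function $(u-u^\flat)1_{\{t\ge0\}}$ is of class $C^l$, and its d'Alembertian is $(f-\Box u^\flat)1_{\{t\ge0\}}$. For large $l$, Corollary \ref{sup} bounds any given derivative of $u$ on $K_0\cap\{t\ge0\}$ by a power of $1/\eps$. The same argument applies in $\{t\le0\}$. Since $K_0$ is arbitrary and $\G$ is a sheaf, $(u_\eps)_\eps$ defines a solution on $\inte K$.

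\emph{Uniqueness.} Shrink $W$ so that the given solution is defined near $\overline W$. A representative has negligible Cauchy data and negligible d'Alembertian. Then $u^\flat$ is negligible, and the same estimate shows that $u$ is negligible on $K_0$.

(2) Choose an exhaustion with $K_j\lhd K_j'\subset\inte K_{j+1}$, and solutions $u^{(j)}$ on $\inte K_j$. By (1), all $u^{(l)}$ with $l>j$ agree on $\inte K_j$, so they define a global solution. Uniqueness follows from (1).
\end{proof}

\begin{corollary}\label{stat}
Let $g$ have a smooth time-like Killing field $\xi=\partial_t$, in coordinates $(t,x)$ centred at $p\in\Sigma$.
\begin{enumerate}
\item Problem \eqref{ivp} is solvable near $p$, with no further assumption.
\item If $|dx(Y)|\le c\,|dt(Y)|$ for all causal $Y$, with $c$ independent of $\eps$, then $p$ has a neighbourhood $W$ such that \eqref{ivp} has a unique solution in $\G(W)$.
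\end{enumerate}
\end{corollary}

\begin{proof}
For (2), the double cone $W=\{c|t|+|x|<r\}$ satisfies (A).

For (1), replace $g$ by $g+\eps^{-N}b(x)\,dx^2$, where $b\ge0$ vanishes for $|x|\le r$ and equals $1$ for $|x|\ge2r$. Then $\xi$ is still a time-like Killing field, and $\nabla t$ is still time-like. For large $N$ the speed of light is at most $1$ where $|x|\ge2r$. So a small neighbourhood $K$ of $p$ satisfies $K\lhd K'$ for a compact cylinder $K'$, and Theorem \ref{main1} applies.
\end{proof}

For a static metric with $g$ and $g^{-1}$ bounded, the hypothesis of (2) holds. So the theorem of \cite{May} is true without its second, third and fourth hypotheses. Moreover, the metric may have any moderate growth as long as (A) or (A$_p$) holds. The next example shows that this proviso is needed even for logarithmic growth.

\begin{example}
Let $g=-dt^2+c^{-2}dx^2$ with $c=\sqrt{\log(1/\eps)}$, and let $F\in C_c^\infty(\mathbb R)$ with $F(0)=1$. Then $u=F(x^1-ct+\sqrt c)$ is a moderate solution. Its Cauchy data vanish on each compact set for small $\eps$, but $u(c^{-1/2},0)=1$. So uniqueness fails on every neighbourhood of the origin.
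\end{example}

\begin{example}
Let $t$ be smooth, let $g$ and $g^{-1}$ be bounded, and let $g^{-1}(dt,dt)\le-c<0$. Then small double cones satisfy (A), and causal curves have bounded length. Condition (B) holds for $\xi=-\nabla t$ if $\nabla\xi=O(\log(1/\eps))$, which contains the main theorem of \cite{GMS}. If $g(\partial_t,\partial_t)\le-c$, then (B) holds for $\xi=\partial_t$ as soon as
\[
\int\sup_x|\partial_tg_\eps|\,dt=O(\log(1/\eps)).
\]
Here nothing is required of the spatial derivatives.
\end{example}

\begin{example}
On $\mathbb R^{n+1}$ let $g=-2\,du\,dv+H(u,x)\,du^2+dx^2$, where $H\ge-1$ is an arbitrary generalized function, and let $t=u+v$. The field $\partial_v$ is a null Killing field. Condition (A) holds, because the cones lie inside those of the flat metric with $H=-1$. So \eqref{ivp} is globally well posed. This covers impulsive pp-waves in their distributional form with a non-negative regularized profile, and also powers of such profiles.
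\end{example}

\section{Guided beams (Part E)}

Let $n\ge2$, let $\xi$ be time-like and future-directed, and let $m$ be a majorant for $(g,\xi)$. We work near a closed coordinate ball. For a given $\eps$, let $\gamma$ be a future-directed causal curve in that ball, of length at least $\eps$. All bounds in this section are uniform in $\gamma$. We prolong $\gamma$ at both ends by causal pieces of length a high power of $\eps$, to leave room for mollifications and cut-offs.

We shall use one elementary fact. Along a moderate curve, a moderate subbundle on which the metric is strictly positive has a moderate orthonormal frame. Indeed, parallel transport for the projected connection preserves orthonormality, which bounds the frame, and the transport equation then bounds its derivatives.

\begin{lemma}\label{null}
Let $\delta=\eps^N$ with $N$ large, and let $\nu>0$. There is a moderate future-directed $g_\delta$-null curve $c$ within $\eps^\nu$ of $\gamma$, with $|c'|\pg1$.
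\end{lemma}

\begin{proof}
Parametrize $\gamma$ by Euclidean arclength $\sigma$, and let $\gamma_h$ be its mollification at a scale $h$ that is a high power of $\eps$. For $|x-\gamma_h(\sigma)|\le h$, all tangents of $\gamma$ that enter $\gamma_h'(\sigma)$ lie in the future cone of $g_{\delta/2}(x)$ and have $dt\pg1$. By convexity the same is true of $\gamma_h'(\sigma)$. Hence
\[
\rho(\sigma,x)=\big(-g_\delta(x)(\gamma_h',\gamma_h')\big)^{1/2}
\]
is moderate and strictly positive. As $n\ge2$, there are moderate $g_\delta(x)$-orthonormal vectors $E_1(\sigma,x)$, $E_2(\sigma,x)$ orthogonal to $\gamma_h'(\sigma)$. To obtain them, use the fact above along $\gamma_h$, and then Gram--Schmidt for $x$ within a high power of $\eps$ of $\gamma_h(\sigma)$. Solve
\[
c'=\gamma_h'+\rho\,\big(\cos(\sigma/\eta)E_1+\sin(\sigma/\eta)E_2\big)\big|_{x=c},\qquad c(0)=\gamma_h(0).
\]
The right-hand side is future null and has norm $\pg1$. The function
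\[
c-\gamma_h-\eta\rho\,\big(\sin(\sigma/\eta)E_1-\cos(\sigma/\eta)E_2\big)
\]
has derivative $O_*(\eta)$, with an exponent independent of $\eta$. So $|c-\gamma_h|\pl\eta$. If $\eta$ is a high power of $\eps$, then $c$ exists on the whole interval and is as close to $\gamma$ as required. Differentiating the equation shows that $c$ is moderate.
\end{proof}

\begin{lemma}\label{tube}
Let $N,\nu>0$ and $\kappa\in\{0,1\}$. There is a moderate metric $g'$ with
\[
|g'-g|\le\eps^N,\qquad|\Lie_\xi g'|_e\le CVm,
\]
and an embedded tube with coordinates $(s,y,z)\in[0,\ell]\times\mathbb R\times\mathbb R^{n-1}$, $|y|,|z|\le\eps^L$, with the following properties. The coordinate map and its inverse are moderate. The axis $c(s)$ lies within $\eps^\nu$ of $\gamma$, and $dt(c')\pg1$ with an exponent independent of $\nu$. In the tube,
\begin{equation}\label{model}
g'=-\vartheta^2-2\,ds\,\vartheta+dz^2,\qquad\vartheta=dy+\mu(s)\,y\,ds,
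\end{equation}
where $|\mu^{(k)}|\le C_k\eps^{-L(k+1)}$ for all $k$. With $\Lambda(s)=\exp\int_0^s\mu$, we have
\begin{equation}\label{Lam}
\Lambda(s)\pl\exp\Big(\kappa\int_0^sm(c)\Big)\pl\Lambda(s),\qquad\int_0^\ell m(c)\,ds\ge\tfrac12\int_\gamma m-1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The axis.} Take $\delta$ so small a power of $\eps$ that $|g_\delta-g|\le\frac12\eps^N$ and $|\Lie_\xi g_\delta|_e\le2Vm$. In this proof $V$ denotes the $g_\delta$-length of $\xi$, which differs from the previous one by the factor $\sqrt{1+\delta}$. Take $c$ from Lemma \ref{null}, parametrized so that $g_\delta(c',\xi/V)=-1$, and write $V(s)=V(c(s))$.

The form $\alpha=-m\,g_\delta(\xi/V,\cdot)$ satisfies $\alpha(c')=m$ and $\alpha(\gamma')\ge\frac12m|\gamma'|_e$. By \eqref{len}, both curves have length $\pl1$, independently of $\nu$. Stokes' theorem on the straight homotopy gives $|\int_c\alpha-\int_\gamma\alpha|\pl\eps^\nu$. After increasing $\nu$, this proves the second part of \eqref{Lam}.

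\emph{Step 2. The coordinates.} Let $E_1,\dots,E_{n-1}$ be a moderate $g_\delta$-orthonormal frame along $c$, orthogonal to $c'$ and $\xi$. With $\Phi$ the flow of $\xi$, put
\[
\Psi(s,y,z)=\Phi_{y/V(s)}\Big(c(s)+\sum z^iE_i(s)\Big).
\]
For $|y|,|z|$ bounded by a high power of $\eps$, the map $\Psi$ is moderate and is a local diffeomorphism with moderate inverse. It is injective there, because $|c(s)-c(s')|\pg|t(c(s))-t(c(s'))|\pg|s-s'|$. In these coordinates $\xi=V(s)\partial_y$, and on the axis
\[
g_\delta=-dy^2-2\,ds\,dy+dz^2 .
\]
We shrink the tube so that $m$, $V$ and the components of $e$ stay comparable with their values on the axis.

\emph{Step 3. The model.} Let $\mu$ be a mollification of $\kappa m(c)-V'/V$ at a scale that is a fixed power of $\eps$, so fine that the error is at most $\min(m(c),1/\ell)$. This gives the bounds on $\mu^{(k)}$ and the first part of \eqref{Lam}. Let $g^0$ be the right-hand side of \eqref{model}. Since $\Lie_\xi\vartheta=(V'+\mu V)\,ds$, we have $|\Lie_\xi g^0|_e\le CVm$.

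On the axis $g^0-g_\delta$ vanishes, so that there $V\partial_y(g^0-g_\delta)=\Lie_\xi(g^0-g_\delta)$. Taylor's formula gives
\begin{equation}\label{diff}
|g^0-g_\delta|_e\le Cm|y|+O_*(y^2+|z|).
\end{equation}

\emph{Step 4. Gluing.} Let $b$ be a cut-off supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $b_0(s)$ be a moderate cut-off, equal to $1$ on $[0,\ell]$ and supported in the prolonged interval. Put
\[
g'=g_\delta+\beta(g^0-g_\delta),\qquad\beta=b(y/h)\,b(|z|/h^2)\,b_0(s).
\]
The field $\xi$ annihilates $s$ and $z$, so $|\xi\beta|\le CV/h$. By \eqref{diff},
\[
|(\xi\beta)(g^0-g_\delta)|_e\le CV\big(m+O_*(h)\big),
\]
with an exponent independent of $h$. If $h$ is a high power of $\eps$, both estimates on $g'$ follow, and \eqref{model} holds where $\beta=1$.
\end{proof}

Put $U=\Lambda(s)y$, so that $\vartheta=\Lambda^{-1}dU$. In the coordinates $(s,U,z)$, the volume element and the wave operator of \eqref{model} are
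\begin{equation}\label{box}
\Lambda^{-1}ds\,dU\,dz,\qquad\Box'=\partial_s^2-\mu\partial_s-2\Lambda\partial_s\partial_U+\Delta_z .
\end{equation}
Note that $\Lambda^{-1}\pl1$, whereas $\Lambda$ need not be moderate.

\begin{lemma}\label{beam}
Let $w$ be a sufficiently high power of $\eps$, let $\lambda=w^{-5}$, and let $a_0=b(U/w)b(|z|/w)$. There is a function $\psi=e^{i\lambda U}a(s,U,z)$ supported in $|U|,|z|\le w$ such that
\[
a=a_0+O(w^{1/2}),\qquad\partial^\alpha a=O(w^{-|\alpha|}),\qquad\Box'\psi=\Lambda e^{i\lambda U}r,
\]
where $r$ and all its $(s,U,z)$-derivatives are negligible.
\end{lemma}

\begin{proof}
Choose $w$ so small that $\{|U|,|z|\le w\}$ lies in the tube, that $\ell\le1/w$, and that the $k$th derivatives of $\mu$ and $\Lambda^{-1}$ are at most $C_kw^{-k-1}$. By \eqref{box},
\[
\Box'(e^{i\lambda U}a)=\Lambda e^{i\lambda U}(Da-2i\lambda\partial_sa),\qquad D=\Lambda^{-1}(\partial_s^2-\mu\partial_s+\Delta_z)-2\partial_s\partial_U .
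\]
Define $a_{j+1}$ by $2i\partial_sa_{j+1}=Da_j$ and $a_{j+1}|_{s=0}=0$. These functions are supported in the support of $a_0$. By induction,
\[
|\partial^\alpha a_j|\le C_{j,\alpha}w^{-4j-|\alpha|},
\]
with constants independent of $\eps$. For $a=\sum_{j\le J}\lambda^{-j}a_j$ the remainder is $r=\lambda^{-J}Da_J$. Now let $J=J(\eps)\to\infty$ so slowly that $C_{j,\alpha}\le w^{-1/2}$ for $j\le J$ and $|\alpha|\le J+2$. Then $\partial^\alpha(a-a_0)=O(w^{1/2-|\alpha|})$ and $\partial^\alpha r=O(w^{J-4-|\alpha|})$.
\end{proof}

\section{Necessity of the assumptions (Part F)}

\begin{definition}
The Cauchy problem is \emph{well posed at} $p\in\Sigma$ if, for all data given near $p$, it has a solution near $p$, and any two solutions agree near $p$. Given $g$, $\xi$ and a majorant $m$, let $\mathcal U_N$ be the class of generalized Lorentz metrics $g'$ defined near $p$ such that
\[
|g'-g|=O(\eps^N),\qquad|\Lie_\xi g'|_e=O(Vm).
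\]
\end{definition}

Every $\mathcal U_N$ contains $g$. For large $N$, the fields $\xi$ and $\nabla t$ are time-like for all members of $\mathcal U_N$.

\begin{theorem}\label{main2}
Let $n\ge2$, let $\xi$ be time-like, let $m$ be a majorant for $(g,\xi)$, and let $p\in\Sigma$. The following are equivalent:
\begin{enumerate}
\item Condition {\rm(A$_p$)} holds, and {\rm(B)} holds on a compact neighbourhood of $p$.
\item There is $N$ such that the Cauchy problem is well posed at $p$ for every $g'\in\mathcal U_N$.
\end{enumerate}
More precisely, if {\rm(A$_p$)} fails, then every $\mathcal U_N$ contains a metric for which uniqueness fails. If {\rm(A$_p$)} holds but {\rm(B)} fails on every compact neighbourhood of $p$, then every $\mathcal U_N$ contains a metric for which some data with $f=0$ admit no solution near $p$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Apply Lemmas \ref{shadow} and \ref{enclose} on a small neighbourhood $W$ of $p$, with $q=0$ and in both time directions. They give $\delta$ such that (A$_p$) and (B) hold for $g_\delta$-causal curves. If $N$ is large, every $g'$-causal curve is $g_\delta$-causal for $g'\in\mathcal U_N$. Moreover, a constant multiple of $m$ is a majorant for $(g',\xi)$. Now Proposition \ref{mult}(b) and Theorem \ref{main1}(1) give (2).

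In the rest of the proof we find a sequence $\eps_j\downarrow0$ and curves $\gamma_j$. For $\eps=\eps_j$ we take $g'$ and $\psi$ from Lemmas \ref{tube} and \ref{beam}, with $\nu$ large. For all other $\eps$ we put $g'=g$ and $\psi=0$. Then $g'\in\mathcal U_N$. We pass to subsequences and reverse time when convenient. It suffices to treat complex-valued functions, since we may take real and imaginary parts.

\emph{Failure of uniqueness.} Suppose that (A$_p$) fails. Then there are a closed ball $K'$ centred at $p$ and future-directed $g_{\eps_j}$-causal curves $\gamma_j$ in $K'\cap\{t\ge0\}$ that run from $\partial K'$ to points $p_j\to p$. Prolong them to the future until they reach $\partial K'$ again, and take $\kappa=0$.

Then $\Lambda$ is moderate, so $\psi$ is moderate and $\Box'\psi$ is negligible. Let $W$ be the concentric open ball of half the radius. The ends of the tube lie outside $W$, so $\psi$ extends by zero to a smooth function on $W$. By \eqref{len}, $t\pg1$ on the part of $\gamma_j$ near $\overline W$. Hence $\psi$ vanishes near $\Sigma\cap W$ if $\nu$ is large and $w$ is small enough. But $\psi=1+o(1)$ on the axis, which passes within $o(1)$ of $p$. So $\psi$ is a solution with zero data that vanishes on no neighbourhood of $p$.

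\emph{Failure of existence.} Suppose that (A$_p$) holds and that (B) fails on every compact neighbourhood of $p$. Splitting curves at $\Sigma$, we find future-directed causal curves $\gamma_j$ in $\{t\ge0\}$ that shrink to $p$ and satisfy
\[
\int_{\gamma_j}m\ge j\log(1/\eps_j).
\]
Prolong them to the past until $t=-\eps_j^{L_0}$, and slightly to the future if needed to have length at least $\eps_j$. By (A$_p$) and \eqref{len}, they still shrink to $p$ if $L_0$ is large. Take $\kappa=1$.

If $L_0$ is large, $\int m(c)\,ds$ is bounded over the part of the axis where $t\le3\eps^{L_0}$. So $\Lambda$ and $\psi$ are moderate on that part of the tube. Let $\zeta_0(s)$ be a moderate nonincreasing cut-off, equal to $1$ where $t(c)\le\eps^{L_0}$ and to $0$ where $t(c)\ge2\eps^{L_0}$. Let $\zeta_1(s)$ be a moderate cut-off that vanishes near $\ell$ and equals $1$ outside a final interval on which $\int m(c)\,ds\le1$. By \eqref{Lam},
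\begin{equation}\label{blue}
\Lambda^{-1}\text{ is negligible on the support of }\zeta_1' .
\end{equation}
Take $\nu$ large and $w$ so small that $|\zeta_0'|\le w^{-1}$ and $|\zeta_0''|\le w^{-2}$. We also arrange that the support of $\psi$ lies in $\{t<0\}$ near $s=0$, and in $\{t>0\}$ wherever $\zeta_0\ne1$.

Let $u_0,u_1$ be the Cauchy data of $\psi$ on $\Sigma$. They are moderate. Suppose that $u$ is a generalized solution of $\Box'u=0$ near $p$ with these data. For large $j$ the tubes lie in a fixed compact subset of its domain. On $\{t\ge0\}$ put
\[
\tilde u=u-\zeta_0\psi,\qquad\phi=\zeta_1\bar\psi .
\]
The function $\tilde u$ is moderate and has negligible Cauchy data. The function $\phi$ has compact support, is moderate near $\Sigma$, and has $L^1$-norm $\pl1$. By Green's formula,
\begin{equation}\label{green}
\int_{t\ge0}\phi\,\Box'\tilde u-\int_{t\ge0}\tilde u\,\Box'\phi\quad\text{is negligible.}
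\end{equation}
We evaluate both integrals by means of \eqref{box} and
\[
[\Box',\zeta]=\zeta''-\mu\zeta'+2\zeta'\partial_s-2\Lambda\zeta'\partial_U .
\]

In the first integral, $\Box'\tilde u=-[\Box',\zeta_0]\psi$ up to a negligible term. So, up to a negligible term, this integral equals
\[
2i\lambda\int\zeta_0'|a|^2\,ds\,dU\,dz+O(w^{n-3})=-2i\lambda\,(1+o(1))\int a_0^2\,dU\,dz .
\]
Its modulus is at least a constant times $w^{n-5}$.

In the second integral, $\Box'\phi=\zeta_1\Box'\bar\psi+[\Box',\zeta_1]\bar\psi$. The factor $\Lambda$ in $\Box'\bar\psi$ cancels against the volume element, so the first summand contributes a negligible amount. The terms of the commutator that do not contain $\Lambda$ contribute a negligible amount by \eqref{blue}. The remaining term is
\[
-2\int\zeta_1'\,\tilde u\,\partial_U\bar\psi\,ds\,dU\,dz=2\int\zeta_1'\,\Lambda^{-1}(\partial_y\tilde u)\,\bar\psi\,ds\,dU\,dz .
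\]
It is negligible by \eqref{blue}, because $\tilde u$ is moderate. Since $w$ is a fixed power of $\eps$, this contradicts \eqref{green}.
\end{proof}

Taking the Minkowski metric for $g$ and a constant for $m$, we see in particular that the logarithm cannot be improved.

\begin{corollary}
Let $n\ge2$ and let $\omega_\eps\ge1$ be a moderate net of numbers that is not $O(\log(1/\eps))$. There is a generalized metric, converging uniformly to the Minkowski metric and satisfying $|\partial_tg_\eps|=O(\omega_\eps)$, for which some Cauchy data admit no solution of $\Box u=0$ on any neighbourhood of the origin.
\end{corollary}

\section{Possible generalizations}

Theorem \ref{main2} characterizes well-posedness of the class $\mathcal U_N$. It does not give a necessary and sufficient condition for one metric taken alone, and we have not found such a condition. Note that (B) depends on the choice of $\xi$ and $m$, and that Theorem \ref{main1} needs only the one-sided condition (M). It would be interesting to know whether (M) is itself necessary for stability under a natural class of perturbations that does not refer to a vector field.

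The necessity proof uses two space dimensions in Lemma \ref{null}, and we make no claim of necessity for $n=1$. Finally, our counterexamples are specially constructed nets. We have not determined the sharp condition among metrics obtained by convolving a fixed distributional metric with a mollifier.

\end{document}
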